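\documentclass[preprint,prd,aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[4]

\begin{document}

\title{Non-decoupling and tau mass enhanced two loop contributions to $\mu-e$ conversion in the Minimal R-symmetric Supersymmetric Standard Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the prediction for $\mu-e$ conversion in nuclei in the minimal R-symmetric supersymmetric standard model beyond one loop. At one loop, heavy sleptons decouple, and the mixings of left-handed and right-handed sleptons never multiply each other. We show that both properties fail at two loops. For heavy left-handed sleptons we obtain the complete non-decoupling two loop amplitude induced by their mixing, in closed form and for arbitrary mixing of three generations. It is a photon dipole and contains a term enhanced by $m_\tau/m_\mu$. The corresponding amplitude for heavy right-handed sleptons vanishes. We also derive the leading enhanced term for heavy Dirac gauginos and any ratio of slepton masses. With right-handed sleptons at 1 TeV, CR($\mu-e$,Al) can reach $4\times10^{-16}$, the largest dipole rate allowed by MEG II, although every one loop conversion amplitude is zero. Order one mixing of left-handed sleptons remains within the planned reach of Mu2e and COMET when these sleptons are made heavy.
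\end{abstract}

\maketitle

\section{Introduction\label{sec1}}

Lepton Flavor Violation (LFV) among charged leptons is unobservably small in the Standard Model, so any signal would establish new physics. Coherent $\mu-e$ conversion is one of its most sensitive probes. SINDRUM II obtained CR($\mu-e$,Au)$<7\times10^{-13}$ for the conversion rate \cite{SINDRUM}, and Mu2e and COMET aim at sensitivities of order $10^{-17}$ with an Al target \cite{Mu2e,COMET}. The related radiative decay is bounded by MEG II, BR$(\mu\to e\gamma)<1.5\times10^{-13}$ \cite{MEG}. A recent review is Ref.~\cite{Review}.

The Minimal R-symmetric Supersymmetric Standard Model (MRSSM) was proposed to accommodate large sfermion mixing \cite{Kribs}. It has Dirac gauginos and no left-right sfermion mass terms. Fok and Kribs showed that $\mu-e$ conversion nevertheless restricts the mixing \cite{Fok}. Kotlarski, St\"ockinger and St\"ockinger-Kim gave the full one loop amplitudes and found an enhancement by the couplings $\lambda_d$ and $\Lambda_d$ \cite{KSS}. Sun, Cui, Li and Zhang \cite{Sun} found dipole dominated rates of $10^{-16}-10^{-15}$ for a mass insertion $\delta^{12}\sim10^{-3}$. Their rates fall with the slepton masses and vanish for $\delta^{12}=0$, and they found no effect of $\delta^{13}$ and $\delta^{23}$. LFV decays in a seesaw extension are studied in Ref.~\cite{Liu}. To our knowledge, all calculations of LFV in this model stop at one loop.

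Three related effects are known in the Minimal Supersymmetric Standard Model (MSSM). Simultaneous left-handed and right-handed mixing enhances the dipole by $m_\tau/m_\mu$ \cite{BHS}. A loop induced coupling of leptons to $H_u^*$ gives LFV that survives for heavy superpartners \cite{HSYY}. Both mechanisms are forbidden by R-symmetry \cite{Kribs}. The third effect is that heavy superpartners spoil the supersymmetric relations among dimensionless couplings \cite{CFP,KRS}, which gives non-decoupling two loop corrections to the muon magnetic moment \cite{Fargnoli}. We apply this last idea to the flavor structure of the higgsino coupling.

In this paper we compute two loop amplitudes that are the leading ones where the one loop predictions vanish. The main result is Eq.~(\ref{main}), for heavy left-handed sleptons. Equation (\ref{zero}) shows that heavy right-handed sleptons have no such effect. Equation (\ref{heavy}) covers heavy gauginos, including equal left-handed and right-handed slepton masses. Each result is the leading term of a large mass expansion. We do not compute the two loop amplitude for a spectrum without any hierarchy.

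Section \ref{sec2} contains the model and the derivations. Rates and bounds are evaluated in Section \ref{sec3}, and Section \ref{sec4} summarizes them.

\section{MRSSM\label{sec2}}

\subsection{Interactions and conversion rate}

We use the parameters of Refs.~\cite{KSS,Sun} and two-component spinors. Let $H=(H_d^0,H_d^-)^T$, with higgsino $\tilde h$, and define the row vectors $\bar l=(e_L,-\nu)$ and $\bar R=(-R_d^0,R_d^+)$. The relevant part of the superpotential is
\begin{equation}
{\cal W}=\bar R\Big(\mu_d+\lambda_dS+\frac{\Lambda_d}{\sqrt2}T^a\sigma^a\Big)H+e^cY\bar lH .
\end{equation}
We write $\tilde l$ for the left-handed sleptons and $E=\tilde e_R^*$ for the partner of $e^c$. The interactions linear in the Yukawa matrix $Y$ are
\begin{equation}
-{\cal L}_Y=e^cY\bar lH+e^cY\bar{\tilde l}\,\tilde h+EY\bar l\,\tilde h+\mu_d\,EY\bar{\tilde l}\,\bar R^\dagger+h.c.,
\label{LY}
\end{equation}
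together with quartic terms in which $S$ or $T$ replaces $\mu_d$. The R-Higgs boson $\bar R$ has R-charge 2 and no vacuum expectation value. A gaugino $\lambda^a$ couples to a chiral multiplet $(\phi,\psi)$ through $-\sqrt2g(\phi^\dagger t^a\psi)\lambda^a$. The Dirac mass terms are $-M_B\tilde B\tilde S-M_W\tilde W^a\tilde T^a$.

With rows $(\tilde B,\tilde W^0,\tilde R_d^0,\tilde R_u^0)$ and columns $(\tilde S,\tilde T^0,\tilde H_d^0,\tilde H_u^0)$, the neutralino mass matrix is
\begin{equation}
m_\chi=\begin{pmatrix}
M_B&0&-\frac12g_1v_d&\frac12g_1v_u\\
0&M_W&\frac12g_2v_d&-\frac12g_2v_u\\
-\frac1{\sqrt2}\lambda_dv_d&-\frac12\Lambda_dv_d&-\mu_d&0\\
\frac1{\sqrt2}\lambda_uv_u&-\frac12\Lambda_uv_u&0&\mu_u
\end{pmatrix}.
\label{mchi}
\end{equation}
Shifts due to the singlet and triplet expectation values are absorbed in the masses. We take $m_\chi$ real. The slepton mass terms are $\tilde l^\dagger m_l^2\tilde l+\tilde e_R^\dagger m_r^2\tilde e_R$, with arbitrary positive Hermitian matrices. Their entries are parameterized by
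\begin{equation}
(m^2_{l,r})_{IJ}=\delta_{l,r}^{IJ}\sqrt{(m^2_{l,r})_{II}(m^2_{l,r})_{JJ}}\qquad(I\ne J)
\end{equation}
in the basis where the loop corrected lepton mass matrix is $m_\ell={\rm diag}(m_e,m_\mu,m_\tau)$.

The dipole matrix ${\cal D}$ is defined by
\begin{equation}
{\cal L}_{eff}=\frac e2\,{\cal D}_{IJ}\,\bar e_I\sigma^{\mu\nu}P_Le_JF_{\mu\nu}+h.c.,
\end{equation}
with the sign convention that the anomalous magnetic moments are $2m_I{\rm Re}\,{\cal D}_{II}$. The electron electric dipole moment is $|d_e|=e|{\rm Im}\,{\cal D}_{11}|$, and
\begin{equation}
{\rm BR}(\mu\to e\gamma)=\frac{48\pi^3\alpha}{G_F^2m_\mu^2}\big(|{\cal D}_{12}|^2+|{\cal D}_{21}|^2\big).
\label{BR}
\end{equation}
If only the dipole contributes, the conversion rate is \cite{Kitano}
\begin{equation}
{\rm CR}(\mu-e,{\rm Nucleus})=\pi D_N^2\,\frac{\Gamma_\mu}{\Gamma_{capt}}\,{\rm BR}(\mu\to e\gamma).
\label{CR}
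\end{equation}
Here $\Gamma_\mu$ is the free muon width, $\Gamma_{capt}$ is the capture rate, and $D_N$ is the dipole overlap integral in units of $m_\mu^{5/2}$. If one loop terms are also present, our results add $-{\cal D}_{12}/m_\mu$ and $-{\cal D}_{21}^*/m_\mu$ to the coefficients $A_2^L$ and $A_2^R$ of Ref.~\cite{KSS}.

We need one standard one loop formula. Consider a scalar $\phi$ of mass squared $x$ and a Dirac fermion with
\begin{equation}
{\cal L}=-a\,\phi^\dagger\psi e_L-b\,\phi\,\chi e^c-m_F\psi\chi+h.c.
\end{equation}
The terms proportional to $ab$ in the lepton mass and in the dipole are
\begin{equation}
\delta m=-\frac{ab\,m_F^*}{16\pi^2}B(0;x,|m_F|^2),\qquad
{\cal D}=-\frac{ab\,m_F^*}{32\pi^2}\times
\begin{cases}h_n(|m_F|^2,x)&\text{neutral fermion},\\-h_c(|m_F|^2,x)&\text{neutral scalar}.\end{cases}
\label{master}
\end{equation}
With renormalization scale $Q$, the functions are
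\begin{align}
B(t;x,y)&=-\int_0^1du\,\ln\frac{ux+(1-u)y+u(1-u)t}{Q^2},\\
h_i(M^2,x)&=\int_0^1\frac{w_i(z)\,dz}{x+M^2(1-z)/z},\qquad w_n=2(1-z),\quad w_c=\frac{2(1-z)^2}{z}.
\label{h}
\end{align}
In terms of $\rho=M^2/x$,
\begin{equation}
xh_n=\frac{1-\rho^2+2\rho\ln\rho}{(1-\rho)^3},\qquad xh_c=\frac{-3+4\rho-\rho^2-2\ln\rho}{(1-\rho)^3}.
\end{equation}
These are the functions $F_2^n$ and $F_2^c$ in Eqs.~(3.21) and (3.22) of Ref.~\cite{KSS}.

\subsection{Flavor structure and two loop diagrams}

We work to first order in $Y$. Let $x_b$ and $y_a$ be the eigenvalues of $m_l^2$ and $m_r^2$, with projectors $P^l_b$ and $P^r_a$. Covariance under independent flavor rotations of the doublets and singlets gives
\begin{equation}
{\cal D}=\sum_{a,b}F(y_a,x_b)\,P^r_a\,m_\ell\,P^l_b .
\label{F}
\end{equation}
A one loop diagram contains one kind of slepton, so at that order $F=f(y)+g(x)$. We call $F$ modulo such sums its \emph{mixed part}.

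The mixed part is isolated by the \emph{crossed pattern}, in which only $\delta_l^{13}$ and $\delta_r^{23}$ are nonzero. Every function of $m_l^2$ or of $m_r^2$ then has a vanishing $e\mu$ entry. All one loop penguin and box amplitudes for conversion therefore vanish, to all orders in the mass insertions. The mixed part instead gives
\begin{equation}
{\cal D}_{21}=m_\tau\sum_{a,b}F(y_a,x_b)(P_a^r)_{23}(P_b^l)_{31}.
\end{equation}

To list the diagrams for the mixed part, follow the open line that carries lepton number. It has one vertex from Eq.~(\ref{LY}), with doublet fields on one side and singlet fields on the other. Elsewhere on the line, a lepton turns into a slepton only at a gaugino vertex. A mixed term needs both an $\tilde l$ segment and an $E$ segment. For the four vertices in Eq.~(\ref{LY}), the line therefore emits at least
\begin{itemize}
\item[(a)] four gauginos and $H$, for $e^c\bar lH$;
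\item[(b)] three gauginos and a higgsino, for $e^c\bar{\tilde l}\tilde h$;
\item[(c)] three gauginos and a higgsino, for $E\bar l\tilde h$;
\item[(d)] two gauginos and an R-Higgs boson, for $E\bar{\tilde l}\bar R^\dagger$.
\end{itemize}
In (a)--(c), joining the four fermions in pairs makes two loops. In (d), one fermion line joins the gauginos and the R-Higgs boson must end on it, which again makes two loops. Any further internal line, including an $S$ or $T$ line, adds a loop. The list is thus complete at two loops. The reducible diagrams are included by expressing the one loop dipole through the corrected mass $m_\ell$ and canonically normalized fields.

Only the dipole receives the effects computed below. Vector operators preserve lepton chirality, so they contain Yukawa and higgsino vertices of the leptons in pairs. Scalar and tensor lepton-quark operators carry an additional quark mass. For the flavor patterns of Section \ref{sec3}, the omitted terms are of relative order $Y_\mu^2/g_1^2$, $Y_\mu Y_s/e^2$ and $m_\mu m_p/(e^2m_h^2)$. These ratios are below $10^{-2}$ for $\tan\beta\le40$.

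\subsection{Heavy left-handed or right-handed sleptons}

Let the left-handed sleptons have masses of order $m_L$. Let the right-handed sleptons, the bino and the higgsinos have masses of order $m\ll m_L$. The wino mass is arbitrary. Up to inverse powers of $m_L$, the heavy fields act only through the renormalizable couplings of the light theory \cite{AC}. From here on $m_r^2$ denotes the mass matrix in that theory.

Gauge invariance, lepton number, R-symmetry and the Peccei-Quinn symmetry of the dimensionless couplings \cite{Kribs} allow just two couplings linear in $Y$:
\begin{equation}
-{\cal L}=e^cY_H\bar lH+EY_E\bar l\,\tilde h+h.c.
\end{equation}
The other couplings and masses carry no doublet flavor index. They depend on $m_l^2$ only through traces or at order $Y^2$. The entire non-decoupling effect of left-handed mixing is therefore contained in the matrix $Y_H^{-1}Y_E$, which we need at one loop. The field renormalization of $l$ is common to both couplings and cancels in this ratio. The other field renormalizations, and the vertex corrections without $\tilde l$, are proportional to the unit matrix.

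It remains to compute the vertex corrections with an internal $\tilde l$. Take a superpotential $y\,\Phi_1\Phi_2\Phi_3$ with a heavy scalar $\phi_2$ of mass squared $x$, and consider the vertex $\phi_1\psi_2\psi_3$. A constant background $\phi_1$ mixes the gaugino with $\psi_1$, with mass term $\sqrt2g\,\phi_1^\dagger t_1$. We apply Eq.~(\ref{master}) with $a=\sqrt2g\,t_2$ and $b=y$. To first order in $\phi_1$, the mixed fermion propagator has the single denominator $k^2-M^2$, where $M$ is the Dirac gaugino mass. Hence
\begin{equation}
\frac{\delta y}{y}=-\frac{2g^2\,t_1\!\cdot t_2}{16\pi^2}B(0;x,M^2)
=\frac{2g^2\,t_1\!\cdot t_2}{16\pi^2}\,G(x,M^2)+{\rm const},\qquad
G(x,M^2)=\frac{x\ln(x/M^2)}{x-M^2}.
\label{vertex}
\end{equation}
For $M^2\ll x$, $G$ equals $\ln x$ up to a constant. The only other one loop vertex graphs with an internal $\tilde l$ contain a higgsino mass insertion or the trilinear coupling in Eq.~(\ref{LY}). They are proportional to $\mu_d$ and so are power suppressed.

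The sign and size of Eq.~(\ref{vertex}) can be checked against supersymmetry. Let $C_i=t_i\cdot t_i$. The contributions to $16\pi^2\,d\ln y/d\ln Q$, in units of $g^2$, are $-3(C_2+C_3)$ from gauge bosons and $2C_1+C_2+C_3$ from gaugino self-energies. Equation (\ref{vertex}) and its counterpart for $\phi_3$ add $4t_1\cdot(t_2+t_3)=-4C_1$. The sum is $-2(C_1+C_2+C_3)$, as the non-renormalization theorem requires.

For $Y_H$ we have $\phi_1=H$, and $t_1\cdot t_2$ is $1/4$ for hypercharge and $-3/4$ for $SU(2)_L$. For $Y_E$ we have $\phi_1=E$, and the values are $-1/2$ and $0$. Up to multiples of the unit matrix,
\begin{equation}
Y^{-1}\delta Y_H=\frac{g_1^2\ln m_l^2-3g_2^2\,G(m_l^2,M_W^2)}{32\pi^2},\qquad
Y^{-1}\delta Y_E=-\frac{2g_1^2\ln m_l^2}{32\pi^2}.
\end{equation}
The higgsino coupling is thus misaligned with the lepton mass matrix:
\begin{equation}
Y_E=Y_H(1+\epsilon_l),\qquad
\epsilon_l=\frac{3}{32\pi^2}\Big[g_2^2\,G(m_l^2,M_W^2)-g_1^2\ln m_l^2\Big].
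\label{eps}
\end{equation}

In the light theory, exactly one dipole diagram at one loop is linear in $Y_E$. It is the loop of $E$ and a neutralino, with $a=Y_E$ at the higgsino end and $b=\sqrt2g_1$ at the bino end. Summing Eq.~(\ref{master}) over neutralinos gives
\begin{equation}
{\cal D}=\frac{g_1^2}{32\pi^2}\,\Phi(m_r^2)\,\frac{v_dY_E}{\sqrt2},\qquad
\Phi(y)=-\frac{2}{g_1v_d}\Big[m_\chi^\dagger\,h_n(m_\chi m_\chi^\dagger,y)\Big]_{31}.
\label{light}
\end{equation}
We insert Eq.~(\ref{eps}) and use $v_dY_H/\sqrt2=m_\ell$ at this order. This gives the main result,
\begin{equation}
\boxed{\;{\cal D}^{(2)}=\frac{3g_1^2}{(32\pi^2)^2}\;\Phi(m_r^2)\;m_\ell\,\Big[g_2^2\,G(m_l^2,M_W^2)-g_1^2\ln m_l^2\Big]\;}
\label{main}
\end{equation}
Two kinds of two loop terms are omitted. Terms of the form $f(m_r^2)m_\ell$ do not involve left-handed mixing and only correct the known right-handed amplitude. Power corrections are of relative order $m^2/m_L^2$, or $m/m_L$ if $M_W\sim m_L$, up to logarithms.

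The function $\Phi$ is elementary at leading order in the electroweak scale $v$. Equation (\ref{mchi}) gives $(m_\chi m_\chi^\dagger)_{31}=v_d(g_1\mu_d/2-\lambda_dM_B/\sqrt2)$. With $h_B=h_n(M_B^2,y)$ and $h_\mu=h_n(\mu_d^2,y)$, first order perturbation theory yields
\begin{equation}
\big[m_\chi^\dagger h_n\big]_{31}=-\frac{g_1v_d}{2}h_B-\mu_d\,(m_\chi m_\chi^\dagger)_{31}\frac{h_B-h_\mu}{M_B^2-\mu_d^2}.
\end{equation}
Setting $\kappa=\sqrt2\lambda_d/g_1$, we obtain
\begin{align}
\Phi(y)&=\frac{M_B^2h_B-\mu_d^2h_\mu-\kappa\mu_dM_B(h_B-h_\mu)}{M_B^2-\mu_d^2}\nonumber\\
&=\int_0^1dz\,\frac{2z(1-z)\,[zy+(1-z)\kappa\mu_dM_B]}{[zy+(1-z)M_B^2]\,[zy+(1-z)\mu_d^2]}.
\label{Phi}
\end{align}
In particular $\Phi>0$ whenever $\lambda_d\mu_dM_B\ge0$.

The bracket in Eq.~(\ref{main}) tends to $(g_2^2-g_1^2)\ln m_l^2$ for a light wino, and to $-g_1^2\ln m_l^2$ for $M_W\gg m_L$. The off-diagonal entries of $\ln m_l^2$ do not change when $m_l^2$ is rescaled, so the amplitude does not decouple. Since $m_\ell$ stands between two matrices that mix flavor, the $e\mu$ entries contain $m_\tau$.

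Now let the right-handed sleptons be heavy instead. The two couplings of the light theory are $e^c\bar lH$ and $e^c\bar{\tilde l}\tilde h$. Equation (\ref{vertex}) applies with $\phi_2=E$, and only the bino contributes. The fields $H$ and $\tilde l$ have the same hypercharge, so the misalignment is
\begin{equation}
\epsilon_r=\frac{2g_1^2}{16\pi^2}\Big[\Big(-\frac12\Big)-\Big(-\frac12\Big)\Big]G(m_r^2,M_B^2)=0 .
\label{zero}
\end{equation}
Mixing among heavy right-handed sleptons therefore still decouples at two loops.

\subsection{Heavy Dirac gauginos}

Now let $M_B$ and $M_W$ be of order $M$, well above the slepton and higgsino masses. This is the hierarchy proposed in Ref.~\cite{Kribs}. We compute the mixed part at first order in $v$ and leading order in $1/M$. The squared mass of the R-Higgs doublet is denoted by $r$.

At small momentum, a gaugino propagator is $O(M^{-1})$ if it ends on $\tilde S$ or $\tilde T$, and $O(M^{-2})$ otherwise. Leptons do not couple to $\tilde S$ or $\tilde T$. The irreducible diagrams are therefore $O(M^{-4})$ in class (a), $O(M^{-3})$ in classes (b) and (c), and $O(M^{-2})$ in class (d).

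Loop momenta of order $M$ do not change this conclusion. Every loop contains a slepton propagator, whose mass can be expanded when the momentum is large. The flavor dependence of such a loop then costs $M^{-2}$, and the other loop costs at least $M^{-1}$. At order $M^{-2}$ we thus need only class (d) and the reducible diagrams.

Eliminating the gauginos at tree level gives
\begin{equation}
{\cal L}_5=\frac{\xi_B}{\mu_d}\big(2E^\dagger e^c-\tilde l^\dagger l\big)\big(\bar{\tilde R}H+\bar R\tilde h\big)
+\frac{\xi_W}{\mu_d}\big(\tilde l^\dagger\sigma^al\big)\big(\bar{\tilde R}\sigma^aH+\bar R\sigma^a\tilde h\big)+h.c.,
\label{L5}
\end{equation}
where
\begin{equation}
\xi_B=\frac{g_1\lambda_d\mu_d}{\sqrt2M_B},\qquad \xi_W=\frac{g_2\Lambda_d\mu_d}{2M_W}.
\end{equation}
In class (d), the Higgs expectation value $\bar v=v_d/\sqrt2$ enters at one vertex of Eq.~(\ref{L5}), and the R-Higgs boson at the other. The diagram then has the form of the loop in Eq.~(\ref{master}) with $m_F=\mu_d$. Its scalar line changes from a single slepton into a bubble made of a slepton and an R-Higgs boson. The change occurs at the last vertex in Eq.~(\ref{LY}), whose coefficient we call $\tau$. The identity $\sigma^a_{\gamma\beta}\sigma^a_{\alpha\delta}=2\delta_{\gamma\delta}\delta_{\alpha\beta}-\delta_{\gamma\beta}\delta_{\alpha\delta}$ gives the four channels of Table \ref{channels}.

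\begin{table}[h]
\caption{Diagrams of class (d). The scalar line is read from the $e_L$ vertex to the $e^c$ vertex, and parentheses denote the bubble.}
\begin{tabular}{ccccc}\toprule
Scalar line&Higgsino&$\mu_d\,a$&$\mu_d\,b$&$\tau$\\ \colrule
$\tilde e_L\to(E^\dagger\bar R_1)$&neutral&$(\xi_B+\xi_W)\bar v$&$-2\xi_B$&$\mu_dY$\\
$\tilde\nu\to(E^\dagger\bar R_2)$&charged&$-2\xi_W\bar v$&$-2\xi_B$&$-\mu_dY$\\
$(\tilde e_L\bar R_1^\dagger)\to E^\dagger$&neutral&$\xi_B+\xi_W$&$-2\xi_B\bar v$&$\mu_dY$\\
$(\tilde\nu\bar R_2^\dagger)\to E^\dagger$&neutral&$-2\xi_W$&$-2\xi_B\bar v$&$-\mu_dY$\\ \botrule
\end{tabular}
\label{channels}
\end{table}

The photon can also attach inside the bubble. The bubble is a scalar two point function. Its only possible non-minimal term linear in a constant field strength is proportional to $F_{\mu\nu}p^\mu p^\nu=0$. By its dispersion relation, it therefore acts in the dipole as a superposition of minimally coupled scalars that carry its total charge. Equation (\ref{master}) applies to each of them.

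Equation (\ref{h}) is linear in the Euclidean scalar propagator at $t=\mu_d^2(1-z)/z$. The superposition therefore amounts to the replacement
\begin{equation}
\frac1{x+t}\;\longrightarrow\;-\frac{\tau}{x+t}\,\frac{B(t;y,r)}{16\pi^2},
\end{equation}
where $x$ belongs to the single slepton and $y$ to the slepton in the bubble. Define $I_i(x,y)=\int_0^1dz\,w_i\,B(t;y,r)/(x+t)$. The four channels contribute to Eq.~(\ref{F}) the function
\begin{equation}
F_{(d)}=-\frac{\xi_B}{256\pi^4}\Big[(\xi_B+\xi_W)I_n(x,y)-2\xi_WI_c(x,y)+(\xi_B+3\xi_W)I_n(y,x)\Big].
\label{Fd}
\end{equation}

For the reducible diagrams, let $m_0=Y\bar v$. One vertex from Eq.~(\ref{L5}) and one higgsino vertex from Eq.~(\ref{LY}) give
\begin{equation}
m_\ell=m_0+\eta_rm_0+m_0\eta_l,\qquad {\cal D}^{(1)}=d_rm_0+m_0d_l .
\end{equation}
By Eq.~(\ref{master}), the coefficients are
\begin{align}
\eta_r&=\frac{\xi_B}{8\pi^2}B(0;m_r^2,\mu_d^2),&
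\eta_l&=-\frac{\xi_B+3\xi_W}{16\pi^2}B(0;m_l^2,\mu_d^2),\nonumber\\
d_r&=\frac{\xi_B}{16\pi^2}h_n(\mu_d^2,m_r^2),&
d_l&=-\frac{(\xi_B+\xi_W)h_n(\mu_d^2,m_l^2)-2\xi_Wh_c(\mu_d^2,m_l^2)}{32\pi^2}.
\end{align}
The value of $d_r$ agrees with the large $M_B$ limit of Eqs.~(\ref{light}) and (\ref{Phi}). Flavor dependent field renormalizations start at $M^{-2}$, so they enter ${\cal D}$ only at $M^{-3}$.

Eliminating $m_0$ produces the mixed terms $-\eta_rm_\ell d_l-d_rm_\ell\eta_l$. They have the same coupling factors as Eq.~(\ref{Fd}), with $B(t;\cdot,r)$ replaced by $-B(0;\cdot,\mu_d^2)$. The sum is
\begin{align}
{\cal D}^{(2)}_{\rm mixed}=-\frac{\xi_B}{256\pi^4}\sum_{a,b}P_a^r\,m_\ell\,P_b^l\,\Big[&(\xi_B+\xi_W)K_n(x_b,y_a)-2\xi_WK_c(x_b,y_a)\nonumber\\
&+(\xi_B+3\xi_W)K_n(y_a,x_b)\Big],
\label{heavy}
\end{align}
with corrections of order $M^{-3}$ up to logarithms, where
\begin{equation}
K_i(x,y)=\int_0^1dz\,w_i(z)\,\frac{B(t;y,r)-B(0;y,\mu_d^2)}{x+t},\qquad t=\mu_d^2\,\frac{1-z}{z}.
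\end{equation}
The scale $Q$ has cancelled, and the integrals converge.

As a special case, let all diagonal slepton masses and $\mu_d$ equal $m$, and take $r\gg m^2$. The dependence of $B(t;y,r)$ on $y$ is then negligible. We have $\partial_yB(0;y,m^2)=-1/(2m^2)$ and $\partial_xh_n=\partial_xh_c=-1/(6m^4)$, so $\partial_x\partial_yK_i=-1/(12m^6)$. To lowest order in the insertions, the crossed pattern gives
\begin{equation}
{\cal D}_{21}=\frac{\xi_B(\xi_B+\xi_W)}{1536\pi^4}\,\frac{m_\tau}{m^2}\,\delta_r^{23}\delta_l^{31}.
\label{equal}
\end{equation}
The tau mass enhancement thus needs no hierarchy between the two kinds of sleptons.

\section{Numerical Analysis\label{sec3}}

All numbers below follow by direct substitution in the formulas above. We take $g_1=0.36$, $g_2=0.64$ and $m_\tau/m_\mu=16.8$. The overlap integrals are $D_{\rm Al}=0.0362$ and $D_{\rm Ti}=0.0864$, and the capture rates are $0.705\times10^6$ s$^{-1}$ and $2.59\times10^6$ s$^{-1}$ \cite{Kitano}. Equation (\ref{CR}) gives CR/BR $=2.66\times10^{-3}$ for Al and $4.12\times10^{-3}$ for Ti. For a pure dipole, MEG II therefore allows
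\begin{equation}
{\rm CR}(\mu-e,{\rm Al})<4.0\times10^{-16},\qquad{\rm CR}(\mu-e,{\rm Ti})<6.2\times10^{-16}.
\label{max}
\end{equation}

We first consider heavy left-handed sleptons and a light wino. Let $L=\ln m_l^2$. For equal diagonal entries and a single insertion, $|L_{IJ}|={\rm artanh}|\delta_l^{IJ}|$. The right-handed sleptons are given a common diagonal mass $m_R$, and we expand to first order in $\delta_r^{23}$. Equations (\ref{BR}) and (\ref{main}) give
\begin{equation}
{\rm BR}(\mu\to e\gamma)=9.5\times10^{-14}\ {\rm TeV}^4\,
\Big|\Phi(m_R^2)\,L_{21}+16.8\,m_R^2\Phi'(m_R^2)\,\delta_r^{23}L_{31}\Big|^2 .
\label{num}
\end{equation}

Table \ref{results} lists three parameter points. BMP1 and BMP2 take $M_B$, $\mu_d$, $m_R$ and $\lambda_d$ from the benchmarks of Ref.~\cite{Sun}, while the left-handed sleptons are now heavy. We have not refitted the Higgs and $W$ masses after this change. The point P3 has $M_B=\mu_d=m_R$, for which Eq.~(\ref{Phi}) gives $m_R^2\Phi=(1+\kappa)/6$ and $m_R^4\Phi'=-(1+4\kappa)/30$.

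The entries omit the $O(v^2/m^2)$ corrections to Eq.~(\ref{Phi}), which Eq.~(\ref{light}) retains. They also omit the running from $m_L$ down to $m_\mu$, a logarithmically enhanced three loop effect. The bounds assume that no other contribution cancels the one shown.

\begin{table}[h]
\caption{Two loop predictions for heavy left-handed sleptons. The two rows of conversion rates refer to the two terms of Eq.~(\ref{num}), taken separately.}
\begin{tabular}{lccc}\toprule
&BMP1&BMP2&P3\\ \colrule
$M_B$ (GeV)&550&1000&500\\
$\mu_d$ (GeV)&500&400&500\\
$m_R$ (GeV)&1000&1000&500\\
$\lambda_d$&1.0&1.1&1.0\\
$\Phi$ (TeV$^{-2}$)&1.08&0.93&3.29\\
$m_R^2\Phi'$ (TeV$^{-2}$)&$-0.96$&$-0.78$&$-2.23$\\ \colrule
CR($\mu-e$,Al)$/|L_{21}|^2$&$2.9\times10^{-16}$&$2.2\times10^{-16}$&$2.7\times10^{-15}$\\
CR($\mu-e$,Al)$/|\delta_r^{23}L_{31}|^2$&$6.5\times10^{-14}$&$4.3\times10^{-14}$&$3.5\times10^{-13}$\\
MEG II bound on $|\delta_r^{23}L_{31}|$&0.078&0.096&0.034\\
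$d_e$ bound on $|{\rm Im}(\delta_r^{13}L_{31})|$&$1.1\times10^{-4}$&$1.4\times10^{-4}$&$4.8\times10^{-5}$\\ \botrule
\end{tabular}
\label{results}
\end{table}

In the crossed pattern the one loop rate is zero, so the two loop term leads. At BMP1, $\delta_l^{13}=\delta_r^{23}=0.25$ gives
\begin{equation}
{\rm BR}(\mu\to e\gamma)=1.0\times10^{-13},\quad
{\rm CR}(\mu-e,{\rm Al})=2.7\times10^{-16},\quad
{\rm CR}(\mu-e,{\rm Ti})=4.1\times10^{-16}.
\end{equation}
These conversion rates lie in the range found in Ref.~\cite{Sun} for $\delta^{12}\sim10^{-3}$, although here $\delta^{12}=0$. Slightly larger mixing saturates Eq.~(\ref{max}). A conversion sensitivity of $10^{-17}$ would probe $|\delta_r^{23}L_{31}|\simeq0.012$. The pattern with $\delta_r^{13}$ and $\delta_l^{23}$ gives the same rates with the opposite electron helicity.

The decay $\tau\to\mu\gamma$ allows these values. Its one loop amplitude is Eq.~(\ref{light}) with $\Phi(y)$ replaced by $\Phi(y)-2\int_0^1dz\,z^2(1-z)/[zy+(1-z)M_B^2]$ \cite{KSS}. The derivative of the added term lies between $0$ and $1/(3y^2)$, so it reduces the amplitude at all three points. We find BR$(\tau\to\mu\gamma)\lesssim1.2\times10^{-8}|\delta_r^{23}|^2$, below the limit of $4.2\times10^{-8}$ \cite{Belle}.

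Next let the right-handed sleptons be degenerate and unmixed, with only $\delta_l^{12}\ne0$. The one loop amplitude falls as $m_L^{-2}$ times logarithms, while Eq.~(\ref{main}) tends to a constant. The constant dominates once $m_L^2/m^2$ is well above $16\pi^2/g_1^2\sim10^3$. Such a splitting requires the usual tuning of the light scalar masses. At P3, MEG II then gives $|\delta_l^{12}|\lesssim0.36$, independently of $m_L$ at this order. A conversion sensitivity of $10^{-17}$ corresponds to $|L_{21}|=0.18$, $0.21$ and $0.06$ at the three points.

The mixed part also contributes to the electron electric dipole moment. Phases of the slepton mass matrices do not contribute at one loop, because diagonal entries of Hermitian matrices are real. Equation (\ref{main}) gives a term proportional to $m_\tau$,
\begin{equation}
|d_e|=3.8\times10^{-26}\,e\,{\rm cm}\times\frac{|m_R^2\Phi'|}{{\rm TeV}^{-2}}\,\big|{\rm Im}(\delta_r^{13}L_{31})\big| .
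\end{equation}
The limit $|d_e|<4.1\times10^{-30}\,e\,$cm \cite{JILA} yields the last row of Table \ref{results}.

For heavy gauginos we use Eq.~(\ref{equal}) with $m=500$ GeV, $M_B=2.5$ TeV, $\lambda_d=1$ and negligible $\xi_W$. Then $\xi_B=0.051$, and
\begin{equation}
{\rm CR}(\mu-e,{\rm Al})\simeq3\times10^{-16}\,|\delta_r^{23}\delta_l^{31}|^2,\qquad
|d_e|\simeq2\times10^{-27}\,e\,{\rm cm}\times|{\rm Im}(\delta_r^{13}\delta_l^{31})| .
\end{equation}
Since $m/M_B=0.2$, these values are only indicative. In this regime the two loop conversion rate is observable only for large mixing. The electric dipole moment still requires $|{\rm Im}(\delta_r^{13}\delta_l^{31})|\lesssim2\times10^{-3}$.

\section{Conclusions\label{sec4}}

We have derived two loop contributions to $\mu-e$ conversion in the MRSSM that have no one loop counterpart. Heavy left-handed sleptons misalign the higgsino coupling with the lepton mass matrix and leave the dipole of Eq.~(\ref{main}). Heavy right-handed sleptons do not, because the lepton doublet and $H_d$ have equal hypercharge. For heavy gauginos, R-Higgs exchange and the correction to the lepton mass combine into Eq.~(\ref{heavy}). At leading order in $v$, neither amplitude depends on $\tan\beta$ or $m_A$.

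R-symmetry thus removes the $m_\tau/m_\mu$ enhancement only at one loop. The conversion rate in Al can reach $4\times10^{-16}$ with $\delta_l^{12}=\delta_r^{12}=0$ and vanishing one loop amplitudes. If the bino, higgsinos and right-handed sleptons lie at or below about 1 TeV, Mu2e and COMET can also test left-handed sleptons far too heavy to matter at one loop. When all superpartner masses are comparable, all four classes of diagrams contribute, and their evaluation remains open.

\begin{thebibliography}{99}
\bibitem{SINDRUM} W. Bertl et al. (SINDRUM II), Eur. Phys. J. C 47, 337 (2006).
\bibitem{Mu2e} L. Bartoszek et al. (Mu2e), arXiv:1501.05241.
\bibitem{COMET} R. Abramishvili et al. (COMET), arXiv:1812.09018.
\bibitem{MEG} K. Afanaciev et al. (MEG II), arXiv:2504.15711.
\bibitem{Review} L. Calibbi, K. Fuyuto, M. Heinz and J. Zupan, arXiv:2610.11839.
\bibitem{Kribs} G. D. Kribs, E. Poppitz and N. Weiner, Phys. Rev. D 78, 055010 (2008), arXiv:0712.2039.
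\bibitem{Fok} R. Fok and G. D. Kribs, Phys. Rev. D 82, 035010 (2010), arXiv:1004.0556.
\bibitem{KSS} W. Kotlarski, D. St\"ockinger and H. St\"ockinger-Kim, JHEP 08, 082 (2019), arXiv:1902.06650.
\bibitem{Sun} K.-S. Sun, S.-K. Cui, W. Li and H.-B. Zhang, arXiv:2004.12266.
\bibitem{Liu} H.-Y. Liu, J.-L. Yang, K.-S. Sun and T.-F. Feng, arXiv:2512.24163.
\bibitem{BHS} R. Barbieri, L. J. Hall and A. Strumia, Nucl. Phys. B 445, 219 (1995).
\bibitem{HSYY} J. Hisano, S. Sugiyama, M. Yamanaka and M. J. S. Yang, arXiv:1005.3648.
\bibitem{CFP} H.-C. Cheng, J. L. Feng and N. Polonsky, Phys. Rev. D 56, 6875 (1997).
\bibitem{KRS} E. Katz, L. Randall and S. Su, Nucl. Phys. B 536, 3 (1998).
\bibitem{Fargnoli} H. G. Fargnoli, C. Gnendiger, S. Pa{\ss}ehr, D. St\"ockinger and H. St\"ockinger-Kim, arXiv:1309.0980; arXiv:1311.1775.
\bibitem{Kitano} R. Kitano, M. Koike and Y. Okada, Phys. Rev. D 66, 096002 (2002).
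\bibitem{AC} T. Appelquist and J. Carazzone, Phys. Rev. D 11, 2856 (1975).
\bibitem{Belle} Belle Collaboration, JHEP 10, 019 (2021).
\bibitem{JILA} T. S. Roussy et al., Science 381, 46 (2023).
\end{thebibliography}

\end{document}
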